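\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\vn}[1]{{|\!|\!|}#1{|\!|\!|}}

\title{A short proof of the percolation transition\\ for random forests in $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The arboreal gas gives each spanning forest of a graph the weight
  $\beta$ raised to its number of edges. Bauerschmidt, Crawford and
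  Helmuth proved that, on tori of dimension $d\geq3$ and for large
  $\beta$, two points lie in the same tree with probability equal to a
  positive constant plus a correction that decays like the Green
  function. We give a short self-contained proof of their theorem,
  valid for all side lengths. Like the original, it combines a
  fermionic renormalisation group with a Ward identity. The difference
  is that each step smooths the field. Contraction can then be seen in
  a weighted $\ell^1$ norm of coefficients, and one elementary
  estimate for cumulants controls the interaction, the observables,
  and the dependence on the volume.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to reprove the main theorem of
\cite{BCH} by elementary means. We begin with the statement, then
recall the fermionic integral on which both proofs rest, and finally
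explain where the two proofs differ.

\subsection{Main result for the arboreal gas}

Let $\Lambda_n=\Z^d/n\Z^d$ be the nearest-neighbour torus of side
length $n\geq3$. A \emph{forest} is a set $F$ of edges that contains no
cycle. For $\beta>0$, the \emph{arboreal gas} is the probability
measure on forests given by
\begin{equation}
  \PP^{\Lambda_n}_\beta[F]\propto\beta^{|F|}.
\end{equation}
We write $0\conn x$ if $F$ contains a path from $0$ to $x$. A point
$x\in\Lambda_n$ is identified with a shortest representative in $\Z^d$,
whose Euclidean norm is $|x|$. For $d\geq 3$ the Green function
$G=(-\Delta)^{-1}$ of $\Z^d$ satisfies, with $c_d>0$,
\begin{equation}\label{e:green}
  G(x)=c_d|x|^{2-d}+O(|x|^{1-d}),
\end{equation}
see \cite[Theorem~4.3.1]{LL}.

\begin{theorem}\label{thm:main}
  Let $d\geq3$. For $\beta\geq\beta_0(d)$ there are numbers
  $\zeta_d(\beta)=1-O(1/\beta)$ and ${\sf c}(\beta)=2c_d+O(1/\beta)$
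  such that, for all $n\geq3$ and $x\in\Lambda_n\setminus\{0\}$,
  \begin{equation}\label{e:main}
    \PP^{\Lambda_n}_\beta[0\conn x]
    =\zeta_d(\beta)+\frac{{\sf c}(\beta)}{\beta|x|^{d-2}}
    +O\Big(\frac1{\beta|x|^{d-2+1/2}}\Big)
    +O\Big(\frac1{\beta n^{1/4}}\Big).
  \end{equation}
  The implicit constants depend only on $d$.
\end{theorem}

This contains \cite[Theorem~1.1]{BCH}, in which $n$ is a power of a
fixed large integer and the exponents $1/2$ and $1/4$ are replaced by
some $\kappa>0$. Averaging \eqref{e:main} over $x$ shows that the
expected density of the tree containing $0$ tends to
$\zeta_d(\beta)>0$. The paper \cite{BCH} also has companion results for
an external field that is removed after the infinite volume limit. We
do not treat that limit here.

\subsection{The $\HH^{0|2}$ model and its Ward identity}

Attach Grassmann variables $\xi_x,\eta_x$ to each $x\in\Lambda_n$, and
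let $\int$ extract the coefficient of $\prod_x\xi_x\eta_x$. With
$(\xi,\eta)=\sum_x\xi_x\eta_x$, the unnormalised expectation of the
$\HH^{0|2}$ model in a field $h\in\R$ is
\begin{equation}\label{e:h02}
  [F]_{\beta,h}=\int F\exp\Big(\beta(\xi,-\Delta\eta)+(1+h)(\xi,\eta)
  -\beta\sum_{xy}\xi_x\eta_x\xi_y\eta_y\Big),
\end{equation}
where the last sum is over edges. The next proposition is known
\cite{CJSSS,CSS,BCHS}. Its short proof is included in
Appendix~\ref{app:forest}.

\begin{proposition}\label{prop:forest}
  For $\beta>0$ and $h\in\R$,
  \begin{equation}\label{e:ward}
    [1]_{\beta,h}=[\xi_0\eta_0]_{\beta,h}+h\sum_x[\xi_0\eta_x]_{\beta,h}.
  \end{equation}
  Moreover $[1]_{\beta,0}>0$, and
  \begin{equation}\label{e:conn}
    \PP^{\Lambda_n}_\beta[0\conn x]
    =1-[\xi_0\eta_0\xi_x\eta_x]_{\beta,0}\big/[1]_{\beta,0}.
  \end{equation}
\end{proposition}

After a rescaling of the variables, \eqref{e:h02} is a perturbation of
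size $1/\beta$ of the massless fermionic free field. Renormalisation
controls such a perturbation for one special value of the coefficient
of $(\xi,\eta)$, that is, for one value of $h$. The Ward identity
\eqref{e:ward} will show that this value is $h=0$.

\subsection{Background and comparison with earlier work}

The fermionic representation of forests is due to Caracciolo, Jacobsen,
Saleur, Sokal and Sportiello \cite{CJSSS}. It was used in \cite{BCHS}
to rule out percolation in $d=2$. Work since \cite{BCH} has addressed
uniqueness of the infinite tree \cite{HH}, the high temperature phase
of related sigma models \cite{DDF}, and negative correlation of edges
\cite{CR,Pur}. We know of no proof of an expansion like \eqref{e:main}
other than the one in \cite{BCH}.

The outline of our argument is that of Bauerschmidt, Crawford and
Helmuth. From them we take the plan of tuning the quadratic terms and
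identifying the result by \eqref{e:ward}, the separate treatment of the
zero mode, the choice of \eqref{e:conn} as the observable, and the
observation that anticommutation puts two gradients into the quartic
term. What we replace is their renormalisation group analysis
\cite[Sections~3--7]{BCH}, together with the theory from
\cite{Bry,BS1,BS2} on which it draws. There are three changes.

(1) We decompose the field as $\zeta+\chi\psi$, where $\zeta$ has a
covariance of finite range and $\chi$ is a smoothing kernel. Up to Wick
ordering, the linearised flow is then convolution of the coefficients
with $\chi$. Its contraction follows from Taylor's formula
(Lemmas~\ref{lem:smooth} and~\ref{lem:linear}), so test function norms
and localisation operators are not needed.

(2) We keep the interaction in the exponent and expand in cumulants. By
the finite range property, these obey a tree bound that has a short
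inductive proof (Lemma~\ref{lem:tree}). This takes the place of polymer
coordinates, reblocking, and the analysis of small and large sets.

(3) Observables evolve by a linear map, and their correlation is a sum
over scales of conditional covariances. Both are controlled by the
cumulant bound already used for the interaction. There are no source
fields and no second nonlinear flow. We also work at zero mass
throughout.

These tools have precedents. Weighted $\ell^1$ norms and tree bounds
based on Gram's inequality are classical in fermionic field theory
\cite{GK,Les}, see \cite{GMR} for an introduction. Norms of smoothed
coefficients are used in the flow equation method of Duch \cite{Duch}.
Our decomposition combines the averaging construction of \cite{BGM}
with the use of polynomials in the Laplacian from \cite{Bau}. For
bounded random variables, Lemma~\ref{lem:tree} is due to F\'eray,
M\'eliot and Nikeghbali \cite[Chapter~9]{FMN}; we derive it from the
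simplest case of the Leonov--Shiryaev formula \cite{LS}. The tuning in
Proposition~\ref{prop:flow} is the Lyapunov--Perron method.

Apart from the rules of Grassmann Gaussian integration, the results
used without proof are \eqref{e:green}, Gram's inequality, Cayley's
formula for weighted trees, and the contraction mapping theorem.

\subsection{Organisation and notation}

Section~\ref{sec:ward} deduces Theorem~\ref{thm:main} from
Theorem~\ref{thm:rg}, which collects the output of the renormalisation
group. The flow of the interaction is constructed in
Section~\ref{sec:bulk} and that of observables in
Section~\ref{sec:obs}. Section~\ref{sec:proof} proves
Theorem~\ref{thm:rg}. The appendices contain the forest expansion and
the construction of the covariances.

We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Mb$ with $M$ depending
only on $d$ and on an integer $L$, which is itself fixed in terms of
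$d$ in \eqref{e:L}. The letter $M$ always denotes such a constant, and
$\beta$ is always sufficiently large.

\section{Combining renormalisation with the Ward identity}
\label{sec:ward}

For Grassmann variables $\bar\psi_x,\psi_x$ and real $\mu,\nu$, let
\begin{equation}\label{e:V0}
  V_0=\mu(\bar\psi,\psi)+\nu(\bar\psi,-\Delta\psi)-\frac{(1+\nu)^2}{\beta}Q,
  \qquad Q=\sum_{xy}\bar\psi_x\psi_x\bar\psi_y\psi_y .
\end{equation}

\begin{theorem}\label{thm:rg}
  For large $\beta$ there are real numbers $\mu,\nu=O(1/\beta)$,
  $\gamma=O(1)$ and $\lambda=1+O(1/\beta)$, independent of $n$, with the
  following property. For each $n\geq3$ there are $z_n\neq0$ and
  \begin{equation}\label{e:rg-const}
    m_n=O(n^{d-5/2}),\qquad \gamma_n=\gamma+O(n^{-1/4}),\qquad
    \lambda_n=\lambda+O(n^{-1/4}),\qquad \lambda_n\geq\tfrac12,
  \end{equation}
  such that $[F]=z_n\int Fe^{(\bar\psi,-\Delta\psi)+V_0}$ satisfies, on
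  $\Lambda_n$,
  \begin{equation}\label{e:rg-1}
    [1]=m_n,\qquad [\bar\psi_0\psi_0]=\gamma_nm_n+\lambda_n,\qquad
    \sum_x[\bar\psi_0\psi_x]=n^d\big(1+O(n^{-1/2})\big),
  \end{equation}
  and, for $x\neq0$,
  \begin{equation}\label{e:rg-2}
    [\bar\psi_0\psi_0\bar\psi_x\psi_x]
    =\big(\gamma_n^2+O(|x|^{3/2-d})\big)m_n+2\gamma_n\lambda_n
    -2\lambda_n^2G(x)+O(|x|^{3/2-d}+n^{2-d}).
  \end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $g=(1+\nu)/\beta>0$ and define $h$ by $\mu=(1+h)g$. Neither
  depends on $n$. The substitution $\xi=\sqrt g\,\bar\psi$,
  $\eta=\sqrt g\,\psi$ turns $[\,\cdot\,]_{\beta,h}$ into a nonzero
  multiple of $[\,\cdot\,]$. By \eqref{e:rg-1}, the Ward identity
  \eqref{e:ward} therefore reads
  \begin{equation}\label{e:ward2}
    m_n=g(\gamma_nm_n+\lambda_n)+hgn^d\big(1+O(n^{-1/2})\big).
  \end{equation}
  Dividing by $n^d$ and letting $n\to\infty$ gives $h=0$.

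  Now fix $n$ and let $\theta_n=1-g\gamma_n$. As $h=0$, we have
  $m_n\neq0$, and \eqref{e:ward2} says that $g\lambda_n/m_n=\theta_n$.
  In particular $g^2/m_n=O(1/\beta)$. By \eqref{e:conn} and
  \eqref{e:rg-2},
  \[
    \PP^{\Lambda_n}_\beta[0\conn x]
    =1-g^2\gamma_n^2-2g\gamma_n\theta_n+2g\lambda_n\theta_nG(x)
    +O\big(\beta^{-1}(|x|^{3/2-d}+n^{2-d})\big).
  \]
  The first three terms add up to $\theta_n^2$. Replacing
  $\gamma_n,\lambda_n$ by $\gamma,\lambda$ costs
  $O(\beta^{-1}n^{-1/4})$. With \eqref{e:green}, this gives
  \eqref{e:main} for
  \[
    \zeta_d(\beta)=(1-g\gamma)^2,\qquad
    {\sf c}(\beta)=2c_d(1+\nu)\lambda(1-g\gamma).\qedhere
  \]
\end{proof}

\section{The flow of the interaction}
\label{sec:bulk}

In this section and the next, $\Lambda$ is either $\Z^d$ or
$\Lambda_n$. Let $L\geq2$ be an integer and $\ell_j=L^j$. On $\Z^d$ all
scales $j\geq0$ occur. On the torus, $N$ is defined by
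$\ell_N\leq n<\ell_{N+1}$, and the last step leads from scale $N$ to
scale $N+1$. Translation by $x$ is denoted $\tau_x$, and
$\nabla_a=\tau_{e_a}-1$ for $1\leq a\leq d$.

\subsection{Finite range decomposition with smoothing}

We identify a translation invariant matrix $C$ with its kernel
$C(x)=C(0,x)$, so that products are convolutions. It has \emph{range}
$R$ if $C(x)=0$ for $|x|>R$. The following lemma is proved by an
explicit formula in Appendix~\ref{app:decomp}.

\begin{lemma}\label{lem:decomp}
  There are positive semidefinite matrices $C_j,D_j,\chi_j$, invariant
  under the symmetries of $\Lambda$, with the following properties.
  Write $\chi_{ij}=\chi_i\cdots\chi_{j-1}$, with $\chi_{ii}$ the identity.
  \begin{enumerate}[(i)]
  \item $D_j=C_j+\chi_jD_{j+1}\chi_j$. Moreover
    $D_j(0)\leq\sigma_j^2$, where $\sigma_j=\sigma_0\ell_j^{-(d-2)/2}$
    and $\sigma_0=\sigma_0(d,L)$.
  \item $C_j$ has range $R_j=6d\ell_{j+1}$.
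  \item For $i<j$, the kernel $\chi_{ij}$ has sum $1$ and range
    $4d\ell_j$. Its differences of order $0\leq m\leq3$ obey
    $\sum_x|\nabla^m\chi_{ij}(x)|\leq B\ell_j^{-m}$, where
    $B=B(d)\geq1$ is independent of $L$.
  \item On $\Z^d$, $D_0=G$. On $\Lambda_n$, the kernels $C_j,\chi_j$
    with $j<N$ are the periodisations of those on $\Z^d$, $\chi_N$ is
    the orthogonal projection onto constants, and $D_{N+1}=0$. There
    $D_0$ inverts $-\Delta$ on functions of mean zero, and has an
    eigenvalue $t_n=O(n^2)$ on constants.
  \end{enumerate}
\end{lemma}

We now fix
\begin{equation}\label{e:L}
  L=\lceil(9B)^2\rceil,\qquad\text{so that}\qquad 9B\sigma_{j+1}\leq\sigma_j .
\end{equation}

\subsection{Norms and Gaussian convolution}

A \emph{monomial} is a nonzero product
$X=\bar\psi_{x_1}\psi_{y_1}\cdots\bar\psi_{x_k}\psi_{y_k}$ with
$k\geq0$. Its degree is $|X|=2k$, its sites are the $x_a$ and $y_a$, and
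$r(X)$ is the diameter of the set formed by its sites and the origin.
Monomials commute, and we only consider real linear combinations
$F=\sum_XF_XX$ of them, with one term for each pair $\pm X$. Let
\begin{equation}
  \|F\|_{\sigma,\ell}=\sum_X|F_X|\,\sigma^{|X|}e^{r(X)/\ell},
  \qquad \|F\|_j=\|F\|_{8\sigma_j,\ell_j}.
\end{equation}
These norms are submultiplicative, also for $\ell=\infty$. On $\Z^d$ we
allow infinite sums of finite norm. Operations are defined on monomials
and extended by continuity.

For a symmetric matrix $C$, the Gaussian convolution $\E_CF$ is obtained
by replacing $(\bar\psi,\psi)$ by $(\bar\psi+\bar\zeta,\psi+\zeta)$ and
then applying the rule
$\bar\zeta_{x_1}\zeta_{y_1}\cdots\bar\zeta_{x_k}\zeta_{y_k}
\mapsto\det(C(x_a,y_b))_{a,b}$. For invertible $C$ on a finite set, this
rule is integration with the normalised weight
$e^{(\bar\zeta,C^{-1}\zeta)}$. One has $\E_C\E_{C'}=\E_{C+C'}$. If $C$ is
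positive semidefinite with $C(0)\leq\sigma_j^2$, Gram's inequality
bounds the determinant by $\sigma_j^{2k}$. Hence
\begin{equation}\label{e:gram}
  \|\E_{C}F\|_{\sigma,\ell}\leq\|F\|_{\sigma+\sigma_j,\ell}
  \qquad\text{for } C\in\{C_j,D_j,-D_j\}.
\end{equation}

Let $S_{ij}$ be the algebra homomorphism that replaces $(\bar\psi,\psi)$
by $(\chi_{ij}\bar\psi,\chi_{ij}\psi)$. The Gaussian step from scale $j$
to scale $j+1$ is
\[
  U_j=S_{j,j+1}\E_{C_j}.
\]
Lemma~\ref{lem:decomp}(i) gives
$\E_{D_{j+1}}U_j=S_{j,j+1}\E_{D_j}$, and therefore
\begin{equation}\label{e:wick}
  U_{ij}:=U_{j-1}\cdots U_i=\E_{-D_j}S_{ij}\E_{D_i}\qquad(i\leq j).
\end{equation}
By \eqref{e:gram}, estimates for $U_{ij}$ thus reduce to the following
estimates for $S_{ij}$.

\begin{lemma}\label{lem:smooth}
  For $i<j$, the norm $\|S_{ij}F\|_{9\sigma_j,\ell_j}$ is at most a
  constant times
  \begin{enumerate}[(i)]
  \item $\|F\|_{\sigma_i,\ell_j}$, for every $F$;
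  \item $(\ell_i/\ell_j)(\sigma_j/\sigma_i)^2\|F\|_{\sigma_i,\ell_i}$,
    if $F=\sum F_{yz}\bar\psi_y\psi_z$ with $\sum F_{yz}=0$;
  \item $(\ell_i/\ell_j)^2(\sigma_j/\sigma_i)^4\|F\|_{\sigma_i,\ell_i}$,
    if all monomials of $F$ have degree at least $4$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a monomial $X$, the element $S_{ij}X$ is a product of $|X|$ linear
  forms whose coefficients have $\ell^1$ norm at most $B$. Each monomial
  $Y$ in this product has $r(Y)\leq r(X)+8d\ell_j$. Thus
  \[
    \|S_{ij}X\|_{9\sigma_j,\ell_j}\lesssim(9B\sigma_j)^{|X|}e^{r(X)/\ell_j},
  \]
  and (i) follows from \eqref{e:L}. By Lemma~\ref{lem:decomp}(iii), the
  linear form $S_{ij}(\psi_z-\psi_y)$ has $\ell^1$ norm
  $O(|z-y|/\ell_j)$, and likewise for $\bar\psi$. In (ii) we may replace
  each $X=\bar\psi_y\psi_z$ by
  \[
    \bar\psi_y\psi_z-\bar\psi_0\psi_0
    =(\bar\psi_y-\bar\psi_0)\psi_z+\bar\psi_0(\psi_z-\psi_0),
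  \]
  which gains one factor $r(X)/\ell_j$. In (iii) each monomial contains a
  product $\psi_y\psi_z=\psi_y(\psi_z-\psi_y)$ and a similar product of
  two $\bar\psi$'s, which gains two such factors. Finally, for $m=1,2$
  and $|X|\geq2m$,
  \[
    (r/\ell_j)^me^{r/\ell_j}\lesssim(\ell_i/\ell_j)^me^{r/\ell_i},
    \qquad
    (9B\sigma_j)^{|X|}\lesssim(\sigma_j/\sigma_i)^{2m}\sigma_i^{|X|}.\qedhere
  \]
\end{proof}

\subsection{Cumulants}

The joint cumulants of one step are
\begin{equation}\label{e:cum-def}
  \avg{F_0;\dots;F_k}_j
  =\partial_{t_0}\cdots\partial_{t_k}
  \log U_je^{t_0F_0+\dots+t_kF_k}\Big|_{t=0},
\end{equation}
in the sense of formal power series. They are symmetric and multilinear,
and for $k\geq1$ they vanish if one entry is constant. Let
$\kappa(F_0,\dots,F_k)$ be given by the same formula with $\E_{C_j}$ in
place of $U_j$. As $S_{j,j+1}$ is a homomorphism, it maps this to
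\eqref{e:cum-def}.

Given monomials $X_0,\dots,X_k$, let $H$ be the graph on
$\{0,\dots,k\}$ in which $a\neq b$ are adjacent if some site of $X_a$ is
within distance $R_j$ of some site of $X_b$. Let ${\rm t}(H)$ be its
number of spanning trees.

\begin{lemma}\label{lem:tree}
  $\|\kappa(X_0,\dots,X_k)\|_{\sigma_j,\infty}
  \leq2^k\,{\rm t}(H)\prod_a(2\sigma_j)^{|X_a|}$.
\end{lemma}

\begin{proof}
  We use induction on $k$, the case $k=0$ being \eqref{e:gram}. Let
  $k\geq1$. If $H$ has no edges, then $\E_{C_j}$ factorises over the
  $X_a$, because the determinants are block diagonal, and the cumulant is
  zero. Otherwise we may assume that $e=\{0,1\}$ is an edge. Differentiating
  $\partial_{t_0}\partial_{t_1}\log Z
  =Z^{-1}\partial_{t_0}\partial_{t_1}Z
  -(\partial_{t_0}\log Z)(\partial_{t_1}\log Z)$
  in $t_2,\dots,t_k$ gives
  \[
    \kappa(X_0,\dots,X_k)=\kappa(X_0X_1,X_2,\dots,X_k)
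    -\sum_{I\sqcup J=\{2,\dots,k\}}\kappa(X_0,X_I)\,\kappa(X_1,X_J),
  \]
  where $X_I=(X_a)_{a\in I}$. Let ${\rm t}_e$ count the spanning trees of
  $H$ that contain $e$. If $X_0X_1\neq0$, the graph of the first term is
  $H$ with $e$ contracted and parallel edges merged, so it has at most
  ${\rm t}_e$ spanning trees. Deleting $e$ from a spanning tree shows that
  the induced subgraphs satisfy
  $\sum_{I,J}{\rm t}(H[\{0\}\cup I])\,{\rm t}(H[\{1\}\cup J])={\rm t}_e$.
  By induction, the first term and the sum each have norm at most
  $2^{k-1}{\rm t}_e\prod_a(2\sigma_j)^{|X_a|}$, and
  ${\rm t}_e\leq{\rm t}(H)$.
\end{proof}

Let $\Pi$ be the homomorphism from the algebra on $\Z^d$ to that on
$\Lambda_n$ which reduces all sites modulo $n$. It does not increase any
of our norms. The next lemma is the source of all nonlinear estimates in
this paper.

\begin{lemma}\label{lem:cum}
  For all $k\geq0$,
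  \begin{equation}\label{e:cum}
    \sum_{x_1,\dots,x_k\in\Lambda}
    \big\|\avg{F_0;\tau_{x_1}F_1;\dots;\tau_{x_k}F_k}_j\big\|_{j+1}
    \leq k!\,M^{k+1}\ell_j^{dk}\prod_{a=0}^k\|F_a\|_j .
  \end{equation}
  In addition:
  \begin{enumerate}[(i)]
  \item If $x_1$ is fixed instead of summed, the bound holds with an extra
    factor $\ell_j^{-d}e^{-|x_1|/\ell_{j+1}}$.
  \item Let $j<N$ and let the $F_a$ be defined on $\Z^d$. Let $\Sigma$ be
    the sum of the cumulants in \eqref{e:cum}, and $\Sigma_n$ the
    corresponding sum on $\Lambda_n$ for the $\Pi F_a$. Then
    $\|\Sigma_n-\Pi\Sigma\|_{j+1}$ is at most $e^{-n/\ell_{j+1}}$ times
    the right-hand side of \eqref{e:cum}.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By multilinearity we may take each $F_a$ to be a monomial $X_a$. Put
  $s=\sum_{a=0}^k(r(X_a)+R_j)$. Call $(x_1,\dots,x_k)$ \emph{connected}
  if the graph $H$ of the translated monomials is connected. By
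  Lemma~\ref{lem:tree}, only connected configurations contribute. For
  these, the translated sites and the points $0,x_1,\dots,x_k$ form a set
  of diameter at most $s-R_j$. By Lemmas~\ref{lem:smooth}(i)
  and~\ref{lem:tree}, each summand in \eqref{e:cum} is thus at most a
  constant times
  \[
    e^{s/\ell_{j+1}}\,2^k\,{\rm t}(H)\prod_a(2\sigma_j)^{|X_a|}.
  \]
  Fix a tree $T$ on $\{0,\dots,k\}$. Choosing the $x_a$ one at a time,
  outwards from the vertex $0$, shows that $T\subset H$ for at most
  $(2R_j+1)^{dk}\prod_{ab\in T}|X_a||X_b|$ configurations. For $k\geq1$,
  Cayley's formula gives
  \[
    \sum_T\prod_{ab\in T}|X_a||X_b|
    =\Big(\sum_a|X_a|\Big)^{k-1}\prod_a|X_a|
    \leq k!\prod_a|X_a|e^{|X_a|}\leq k!\prod_a4^{|X_a|},
  \]
  and the resulting bound is trivial for $k=0$. Since
  $e^{2s/\ell_{j+1}}\leq\prod_ae^{12d+r(X_a)/\ell_j}$, we obtain
  \eqref{e:cum} for monomials with a spare factor $e^{-s/\ell_{j+1}}$.

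  For (i), fixing $x_1$ removes one factor $(2R_j+1)^d$ from the count,
  and $s\geq|x_1|$ if there is a connected configuration.

  For (ii), if $s\geq n$ we bound $\Sigma$ and $\Sigma_n$ separately and
  use the spare factor. The estimate on the torus holds with the same $s$
  because $\Pi$ does not increase $r$. If $s<n$, we claim that
  $\Sigma_n=\Pi\Sigma$. In a connected configuration on $\Z^d$, the
  difference $u$ of two sites has $|u|<n-R_j$, so every other point of
  $u+n\Z^d$ has norm greater than $R_j$. Hence $C_j$ and its
  periodisation agree at $u$, and $\Pi$ maps the cumulant to the cumulant
  on the torus. For the same reason, two sites within distance $R_j$ on
  the torus must have that same short displacement in any connected lift.
  Following a spanning tree from the vertex $0$, we see that each
  connected configuration on the torus has exactly one connected lift.
  This proves the claim.
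\end{proof}

\subsection{The renormalisation group map}

A \emph{potential} is a sum $V=\sum_{x\in\Lambda}\tau_xv$, taken modulo
constants. We call $v$ a \emph{density} of $V$ and set
\begin{equation}
  \vn{V}_j=\ell_j^d\inf\{\|v\|_j: v\text{ is a density of }V\}.
\end{equation}
This is a quotient norm, so the potentials of finite norm form a Banach
space. Two densities of the same potential differ by a constant and an
absolutely convergent combination of differences $X-\tau_xX$. We may
therefore apply $\E_C$, $S_{ij}$, $U_j$ and $\Pi$ to potentials by
applying them to densities. Likewise, an entry $V$ in a cumulant is
defined by summing over translates as in \eqref{e:cum}, and
$\avg{V;\dots;V}_j$ is the potential with density $\avg{v;V;\dots;V}_j$.

Writing $V^{;k}$ for $k$ entries equal to $V$, define
\begin{equation}\label{e:maps}
  \cR_j(V)=\sum_{k\geq1}\frac{\avg{V^{;k}}_j}{k!},\qquad
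  \cT_j^VF=\sum_{k\geq0}\frac{\avg{F;V^{;k}}_j}{k!},\qquad
  \cK_j^V(F,F')=\sum_{k\geq0}\frac{\avg{F;F';V^{;k}}_j}{k!}.
\end{equation}
These are the new potential, the conditional expectation, and the
conditional covariance. They are covariant under lattice symmetries.
Note that $\cT_j^0=U_j$ and $\cT^V_j1=1$. By \eqref{e:cum} with $k=0$,
the map $U_j$ is bounded from scale $j$ to scale $j+1$, uniformly in $j$
and $\Lambda$, and the same then holds on potentials. Let
$\cN_j=\cR_j-U_j$.

\begin{proposition}\label{prop:step}
  There is $\epsilon_*=\epsilon_*(d)>0$ such that, if
  $\vn{V}_j,\vn{V'}_j\leq\epsilon_*$, the series \eqref{e:maps} converge and
  \begin{align}
    \vn{\cN_j(V)-\cN_j(V')}_{j+1}
    &\lesssim(\vn{V}_j+\vn{V'}_j)\vn{V-V'}_j,\label{e:N}\\
    \|\cT_j^VF-\cT_j^{V'}F\|_{j+1}
    &\lesssim\vn{V-V'}_j\|F\|_j,\label{e:T}\\
    \|\cK_j^V(F,\tau_xF')-\avg{F;\tau_xF'}_j\|_{j+1}
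    &\lesssim e^{-|x|/\ell_{j+1}}\vn{V}_j\|F\|_j\|F'\|_j.\label{e:K}
  \end{align}
  If $V$ and $F$ are defined on $\Z^d$ and $j<N$, then
  \begin{equation}\label{e:local}
    \begin{aligned}
      \vn{\cR_j(\Pi V)-\Pi\cR_j(V)}_{j+1}&\lesssim e^{-n/\ell_{j+1}}\vn{V}_j,\\
      \|\cT_j^{\Pi V}\Pi F-\Pi\cT_j^VF\|_{j+1}&\lesssim e^{-n/\ell_{j+1}}\|F\|_j.
    \end{aligned}
  \end{equation}
  On the torus, there is a constant $c\neq0$, independent of $F$, such that
  \begin{equation}\label{e:identities}
    U_j(e^VF)=c\,e^{\cR_j(V)}\,\cT_j^VF,\qquad
    \cT_j^V(FF')=(\cT_j^VF)(\cT_j^VF')+\cK_j^V(F,F').
  \end{equation}
\end{proposition}

\begin{proof}
  In Lemma~\ref{lem:cum}, each summed translation costs a factor
  $\ell_j^d$, and this factor is part of $\vn{\cdot}_j$. So the $k$-th
  term of each series in \eqref{e:maps} is the diagonal of a $k$-linear
  map on potentials of norm $O((k+1)M^k)$. For $\cT_j$ there is a further
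  factor $\|F\|_j$. For $\cK_j$ there is a further factor
  $e^{-|x|/\ell_{j+1}}\|F\|_j\|F'\|_j$, by Lemma~\ref{lem:cum}(i). Summing
  over $k$ with $\epsilon_*=1/(2M)$ proves convergence and
  \eqref{e:N}--\eqref{e:K}. Lemma~\ref{lem:cum}(ii) gives \eqref{e:local}
  in the same way. With $zV$ in place of $V$, the relations
  \eqref{e:identities} are identities of formal power series in $z$, by
  \eqref{e:cum-def}. On the torus these series, including their constant
  terms, converge for $|z|<2$, and we may set $z=1$.
\end{proof}

\subsection{The flow on $\Z^d$}

In this subsection $\Lambda=\Z^d$, and all potentials are invariant under
the symmetries of $\Z^d$. The next lemma says that the linear flow
contracts once two quadratic terms have been subtracted.

\begin{lemma}\label{lem:linear}
  There are linear maps $P_i$, with values in the span of
  $(\bar\psi,\psi)$ and $(\bar\psi,-\Delta\psi)$, such that for all
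  $i,j\geq0$ and all potentials $W$,
  \begin{equation}\label{e:linear}
    \vn{1_{i\leq j}U_{ij}W-U_{0j}P_iW}_j
    \lesssim\min\{1,\ell_i/\ell_j\}\,\vn{W}_i .
  \end{equation}
\end{lemma}

\begin{proof}
  A quadratic potential is unchanged by Gaussian convolution, and has norm
  \begin{equation}\label{e:quad}
    \vn{(\bar\psi,q\psi)}_j=64\sigma_0^2\,\ell_j^2\sum_x|q(x)|e^{|x|/\ell_j}.
  \end{equation}
  Assume $\vn{W}_i=1$ and write $\E_{D_i}W=(\bar\psi,q\psi)+W'$, where
  $W'$ contains the terms of degree at least $4$. By \eqref{e:gram},
  $\sum_x|q(x)|e^{|x|/\ell_i}\lesssim\ell_i^{-2}$. Choose $\mu$ and $\nu$
  so that
  \[
    q'=q-\chi_{0i}^2(\mu-\nu\Delta)
    \qquad\text{satisfies}\qquad
    \sum_xq'(x)=\sum_x|x|^2q'(x)=0,
  \]
  and set $P_iW=(\bar\psi,(\mu-\nu\Delta)\psi)$. Explicitly,
  $\mu=\sum_xq(x)=O(\ell_i^{-2})$ and
  $2d\nu=\sum_x|x|^2(\mu\chi_{0i}^2-q)(x)=O(1)$. The kernel of
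  $U_{0j}P_iW$ is $\chi_{0j}^2(\mu-\nu\Delta)$, so
  Lemma~\ref{lem:decomp}(iii) and \eqref{e:quad} give
  $\vn{U_{0j}P_iW}_j\lesssim\ell_j^2|\mu|+|\nu|$. This proves
  \eqref{e:linear} for $j\leq i$. It also shows that
  $\sum_x|q'(x)|e^{|x|/\ell_i}\lesssim\ell_i^{-2}$.

  For $j>i$, by \eqref{e:wick},
  \[
    U_{ij}W-U_{0j}P_iW=(\bar\psi,\chi_{ij}^2q'\psi)+\E_{-D_j}S_{ij}W'.
  \]
  By \eqref{e:gram} and Lemma~\ref{lem:smooth}(iii), the norm of the second
  term is at most a constant times
  \[
    (\ell_j/\ell_i)^d(\ell_i/\ell_j)^2(\sigma_j/\sigma_i)^4
    =(\ell_i/\ell_j)^{d-2}\leq\ell_i/\ell_j .
  \]
  For the first term we use Taylor's formula. Telescoping along a shortest
  lattice path writes $\tau_x-1$ as a sum that has, for each $a$, exactly
  $|x_a|$ terms $\operatorname{sgn}(x_a)\tau_y\nabla_a$ with
  $|y|\leq|x|$. Multiplying two such sums and telescoping once more,
  \[
    \tau_x+\tau_{-x}-2=-(\tau_x-1)(\tau_{-x}-1)
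    =\sum_{a,b}x_ax_b\nabla_a\nabla_b+J_x,
  \]
  where $J_x$ is a sum of $O(|x|^3)$ terms
  $\pm\tau_y\nabla_a\nabla_b\nabla_c$ with $|y|\leq2|x|$. By symmetry, $q'$
  is even and $\sum_xx_ax_bq'(x)=0$ for all $a,b$. Hence
  $q'=\frac12\sum_xq'(x)J_x$ as an operator, and by
  Lemma~\ref{lem:decomp}(iii),
  \[
    \sum_y|(\chi_{ij}^2q')(y)|e^{|y|/\ell_j}
    \lesssim\ell_j^{-3}\sum_x|q'(x)||x|^3e^{2|x|/\ell_j}
    \lesssim\ell_j^{-3}\ell_i .
  \]
  By \eqref{e:quad}, the first term has norm $O(\ell_i/\ell_j)$ as well.
\end{proof}

From now on let
\[
  \epsilon_j=\beta^{-1}\ell_j^{-1/2}.
\]
We will use twice that
\begin{equation}\label{e:sum}
  \sum_{i\geq0}\min\{1,\ell_i/\ell_j\}\,\ell_i^{-1/2}\lesssim\ell_j^{-1/2}.
\end{equation}

\begin{proposition}\label{prop:flow}
  For large $\beta$ there are $\mu,\nu=O(1/\beta)$ such that the flow
  $V_{j+1}=\cR_j(V_j)$ on $\Z^d$ started from \eqref{e:V0} exists for all
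  $j$ and satisfies $\vn{V_j}_j\lesssim\epsilon_j$.
\end{proposition}

\begin{proof}
  Consider the Banach space of sequences ${\bf V}=(V_j)_{j\geq0}$ of
  potentials, with norm $\|{\bf V}\|=\sup_j\ell_j^{1/2}\vn{V_j}_j$. Given
  ${\bf V}$, let $-\nu$ be the coefficient of $\bar\psi_0\psi_{e_1}$ in
  $V_0$, and define ${\bf W}$ and ${\bf V}'$ by
  \[
    W_0=-\frac{(1+\nu)^2}\beta Q,\qquad W_{j+1}=\cN_j(V_j),\qquad
    V_j'=\sum_{i\geq0}\big(1_{i\leq j}U_{ij}W_i-U_{0j}P_iW_i\big).
  \]
  The linear map ${\bf W}\mapsto{\bf V}'$ is bounded, by \eqref{e:linear}
  and \eqref{e:sum}. Together with \eqref{e:N}, this shows that on the ball
  $\|{\bf V}\|\leq K/\beta\leq\epsilon_*$ the map
  ${\bf V}\mapsto{\bf V}'$ has Lipschitz constant $O((1+K)/\beta)$, and
  that it sends $0$ to an element of norm at most $M/\beta$. For $K=2M$
  and large $\beta$, it is a contraction of this ball into itself. Its
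  fixed point satisfies $V_{j+1}=U_jV_j+W_{j+1}=\cR_j(V_j)$, and
  $V_0=W_0-\sum_iP_iW_i$ has the form \eqref{e:V0}. Finally,
  $|\mu|+|\nu|\lesssim\vn{V_0}_0\lesssim1/\beta$.
\end{proof}

\subsection{The flow on the torus}

No new tuning is needed on the torus. Errors may grow by a constant
factor at each step, but the errors in \eqref{e:local} are doubly
exponentially small in $N-j$. Precisely, suppose that $\delta_0=0$ and
$\delta_{i+1}\leq M(\delta_i+e^{-n/\ell_{i+1}})$ for $i<j$, where
$j\leq N$. Since $n/\ell_j\geq1$,
\begin{equation}\label{e:shadow}
  \delta_j\leq\sum_{k=0}^{j-1}M^{k+1}e^{-L^kn/\ell_j}
  \leq e^{-n/\ell_j}\sum_{k\geq0}M^{k+1}e^{1-L^k}\lesssim e^{-n/\ell_j}.
\end{equation}

\begin{proposition}\label{prop:torus}
  Let $(V_j)$ be as in Proposition~\ref{prop:flow}. The flow
  $V^n_{j+1}=\cR_j(V^n_j)$ on $\Lambda_n$ started from $V^n_0=\Pi V_0$
  exists up to scale $N+1$ and satisfies
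  $\vn{V^n_j}_j\lesssim\epsilon_j$. For $j\leq N$,
  \begin{equation}\label{e:Vn}
    \vn{V^n_j-\Pi V_j}_j\lesssim\epsilon_je^{-n/\ell_j}.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $\delta_j=\vn{V_j^n-\Pi V_j}_j/\epsilon_j$. As long as $j<N$ and
  $\vn{V^n_j}_j\leq\epsilon_*$, the bounds \eqref{e:N} and \eqref{e:local}
  give $\delta_{j+1}\leq M(\delta_j+e^{-n/\ell_{j+1}})$. By
  \eqref{e:shadow}, this implies \eqref{e:Vn} at scale $j+1$, and hence
  $\vn{V^n_{j+1}}_{j+1}\lesssim\epsilon_{j+1}$, with constants independent
  of $j$. For large $\beta$ this is less than $\epsilon_*$, so the induction
  continues to scale $N$. For the last step,
  $\vn{\cR_N(V^n_N)}_{N+1}\lesssim\vn{V^n_N}_N$ by \eqref{e:N}.
\end{proof}

\section{The flow of observables}
\label{sec:obs}

Let $\cT_j$ denote $\cT_j^{V_j}$ on $\Z^d$ and $\cT_j^{V^n_j}$ on
$\Lambda_n$, and let $\cT_{ij}=\cT_{j-1}\cdots\cT_i$. We show that under
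this flow every observable approaches a linear combination of $1$ and
\begin{equation}\label{e:rho}
  \rho_j=\E_{-D_j}S_{0j}(\bar\psi_0\psi_0)
  =(\chi_{0j}\bar\psi)_0(\chi_{0j}\psi)_0-(\chi_{0j}D_j\chi_{0j})(0).
\end{equation}
We have $\|\rho_j\|_j\lesssim\sigma_j^2$ by Lemma~\ref{lem:decomp}, and
$U_{ij}\rho_i=\rho_j$ by \eqref{e:wick}.

On the torus, let $\phi=n^{-d}\sum_x\psi_x$ and
$\bar\phi=n^{-d}\sum_x\bar\psi_x$. For $i\leq N$, the map $S_{i,N+1}$ sends
every $\bar\psi_y\psi_z$ to $\bar\phi\phi=\rho_{N+1}$, whose square is zero.
Every output of the last step therefore lies in the span of $1$ and
$\bar\phi\phi$, and at scale $N+1$ we consider only such elements.

Let $a_i(F)$ be the constant term of $\E_{D_i}F$, and let $b_i(F)$ be the
sum over $y,z$ of the coefficients of $\bar\psi_y\psi_z$ in $\E_{D_i}F$.
Then $a_i(\rho_i)=0$ and $b_i(\rho_i)=1$. By \eqref{e:gram},
\begin{equation}\label{e:ab}
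  |a_i(F)|+\sigma_i^2|b_i(F)|\leq\|F\|_i .
\end{equation}

\begin{lemma}\label{lem:obs}
  For $j\geq i$,
  \[
    \|U_{ij}F-a_i(F)-b_i(F)\rho_j\|_j
    \lesssim(\ell_i/\ell_j)(\sigma_j/\sigma_i)^2\|F\|_i .
  \]
  On the torus, the left-hand side is zero for $j=N+1$.
\end{lemma}

\begin{proof}
  The element to be estimated is $U_{ij}F'$, where
  $F'=F-a_i(F)-b_i(F)\rho_i$. By \eqref{e:ab}, $\|F'\|_i\lesssim\|F\|_i$,
  which settles the case $j=i$; if $i=N+1$ then $F'=0$. The element
  $\E_{D_i}F'$ has no constant term, and its quadratic coefficients sum to
  zero. For $j>i$ the bound thus follows from \eqref{e:wick},
  \eqref{e:gram} and Lemma~\ref{lem:smooth}(ii)--(iii). For $i\leq N$, such
  an element is annihilated by $S_{i,N+1}$.
\end{proof}

\begin{proposition}\label{prop:obs}
  Suppose that $\|F\|_i\leq y\sigma_i^2$. Then there are
  $a=O(y\sigma_i^2)$ and $b=b_i(F)+O(y\epsilon_i)$ such that, for all
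  $j\geq i$,
  \begin{equation}\label{e:obs}
    \|\cT_{ij}F-a-b\rho_j\|_j\lesssim y\,(\ell_i/\ell_j)^{1/2}\sigma_j^2 .
  \end{equation}
  On the torus, $\cT_{i,N+1}F=a+b\,\bar\phi\phi$.
\end{proposition}

\begin{proof}
  We may assume $y=1$. Let $W_i=F$ and $W_{k+1}=(\cT_k-U_k)\cT_{ik}F$ for
  $k\geq i$, so that
  \[
    \cT_{ij}F=\sum_{k=i}^jU_{kj}W_k .
  \]
  Put $y_k=\|W_k\|_k/\sigma_k^2$. By Lemma~\ref{lem:obs} and \eqref{e:ab},
  $\cT_{ik}F$ differs from a constant by an element of norm
  $O(\sigma_k^2(y_i+\dots+y_k))$. Since $\cT_k-U_k$ annihilates constants,
  \eqref{e:T} gives $y_{k+1}\leq M\epsilon_k(y_i+\dots+y_k)$. Hence
  $\sum_ky_k\leq\prod_k(1+M\epsilon_k)\lesssim1$, and so
  $y_k\lesssim\epsilon_k$ for $k>i$.

  Let $a=\sum_{k\geq i}a_k(W_k)$ and $b=\sum_{k\geq i}b_k(W_k)$. These have
  the stated sizes by \eqref{e:ab}. Using Lemma~\ref{lem:obs} for $k\leq j$
  and \eqref{e:ab} for $k>j$, the left-hand side of \eqref{e:obs} is at most
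  a constant times $\sigma_j^2\sum_{k\geq i}\min\{1,\ell_k/\ell_j\}y_k$. As
  $y_k\lesssim(\ell_i/\ell_k)^{1/2}$, the bound follows from \eqref{e:sum}.
  The last assertion follows from that of Lemma~\ref{lem:obs}.
\end{proof}

\section{Proof of Theorem~\ref{thm:rg}}
\label{sec:proof}

We take $\mu$ and $\nu$ from Proposition~\ref{prop:flow}.

\subsection{The zero mode}

By \eqref{e:wick}, $U_{0,N+1}=S_{0,N+1}\E_{D_0}$ on the torus. Expand the
fields in a real orthonormal eigenbasis of $\Delta$. By
Lemma~\ref{lem:decomp}(iv), the map $U_{0,N+1}$ integrates the nonconstant
modes with the normalised weight $e^{(\bar\psi,-\Delta\psi)}$, and then
replaces $\bar\phi\phi$ by $\bar\phi\phi+t_nn^{-d}$. The second operation
does not change the coefficient of $\bar\phi\phi$. Hence
$\int Fe^{(\bar\psi,-\Delta\psi)}$ is a fixed nonzero multiple of the
coefficient of $\bar\phi\phi$ in $U_{0,N+1}F$.

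Write $V^n_{N+1}=m_n\bar\phi\phi$. Since $n\leq\ell_{N+1}$,
Proposition~\ref{prop:torus} gives
$|m_n|\leq\sigma_{N+1}^{-2}\vn{V^n_{N+1}}_{N+1}\lesssim n^{d-5/2}$.
Iterating \eqref{e:identities}, we find a constant $c\neq0$ with
\begin{equation}\label{e:total}
  U_{0,N+1}(e^{V^n_0}F)=c\,(1+m_n\bar\phi\phi)\,\cT_{0,N+1}F .
\end{equation}
We can therefore choose $z_n\neq0$ so that
\begin{equation}\label{e:bracket}
  [F]=am_n+b\qquad\text{whenever}\qquad\cT_{0,N+1}F=a+b\,\bar\phi\phi .
\end{equation}
In particular $[1]=m_n$. By \eqref{e:total} with $F=1$, the integral of
$e^{V^n_0}$ over the nonconstant modes alone is
$c(1-m_nt_nn^{-d}+m_n\bar\phi\phi)$. Thus
$[\bar\phi\phi]=1-m_nt_nn^{-d}=1+O(n^{-1/2})$. By translation invariance,
$\sum_x[\bar\psi_0\psi_x]=n^d[\bar\phi\phi]$, which proves the third
formula in \eqref{e:rg-1}.

\subsection{The one-point function}

Let $A=\bar\psi_0\psi_0$, and denote $\cT_{0j}A$ by $A_j$ on $\Z^d$ and by
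$A^n_j$ on $\Lambda_n$. Proposition~\ref{prop:obs} provides
$\gamma,\gamma_n=O(1)$ and $\lambda,\lambda_n=1+O(1/\beta)$ such that
\begin{equation}\label{e:A}
  \|A_j-\gamma-\lambda\rho_j\|_j\lesssim\ell_j^{-1/2}\sigma_j^2,\qquad
  \|A^n_j-\gamma_n-\lambda_n\rho_j\|_j\lesssim\ell_j^{-1/2}\sigma_j^2,
\end{equation}
and $A^n_{N+1}=\gamma_n+\lambda_n\bar\phi\phi$. By \eqref{e:bracket}, this
gives the second formula in \eqref{e:rg-1}.

To compare the constants, let $\delta_j=\|A^n_j-\Pi A_j\|_j$. Since
$\|A_j\|_j\lesssim1$, the bounds \eqref{e:T}, \eqref{e:local} and
\eqref{e:Vn} give $\delta_{j+1}\lesssim\delta_j+e^{-n/\ell_{j+1}}$ for
$j<N$. Hence $\delta_j\lesssim e^{-n/\ell_j}$ by \eqref{e:shadow}. By
\eqref{e:A} and \eqref{e:rho}, the constant term of $A_j$ is
$\gamma+O(\sigma_j^2)$, and its quadratic coefficients sum to
$\lambda+O(\ell_j^{-1/2})$. The same holds for $A_j^n$ with
$\gamma_n,\lambda_n$, and $\Pi$ preserves both quantities. Therefore
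\[
  |\gamma_n-\gamma|+|\lambda_n-\lambda|
  \lesssim\ell_j^{-1/2}+\ell_j^{d-2}e^{-n/\ell_j}\qquad(j\leq N).
\]
For $j=\lfloor N/2\rfloor$, the length $\ell_j$ is of order $\sqrt n$, and
\eqref{e:rg-const} follows.

\subsection{The two-point function}

We work on the torus. The maps $\cT_j$ commute with translations, and
$A^n_{N+1}$ is translation invariant. Iterating the second identity in
\eqref{e:identities} thus gives
\begin{equation}\label{e:cov}
  \cT_{0,N+1}(A\,\tau_xA)=(A^n_{N+1})^2+\sum_{j=0}^N\cT_{j+1,N+1}K_j,
  \qquad K_j=\cK_j^{V_j^n}(A^n_j,\tau_xA^n_j).
\end{equation}
The first term is $\gamma_n^2+2\gamma_n\lambda_n\bar\phi\phi$. Constants in
the arguments of $\cK_j$ do not contribute. So \eqref{e:A}, \eqref{e:K} and
Lemma~\ref{lem:cum}(i) imply, with $w_j=\sigma_j^2e^{-|x|/\ell_{j+1}}$,
\begin{equation}\label{e:Kj}
  \|K_j\|_{j+1}\lesssim w_j\sigma_j^2,\qquad
  \|K_j-\lambda_n^2\avg{\rho_j;\tau_x\rho_j}_j\|_{j+1}
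  \lesssim\ell_j^{-1/2}w_j\sigma_j^2 .
\end{equation}
Let $\Gamma_j=\chi_{0j}C_j\chi_{0j}$. By \eqref{e:rho} and the determinant
rule,
\[
  \avg{\rho_j;\tau_x\rho_j}_j
  =-\Gamma_j(x)^2-\Gamma_j(x)\,S_{0,j+1}(\bar\psi_0\psi_x+\bar\psi_x\psi_0),
\]
and $b_{j+1}$ takes the value $-2\Gamma_j(x)$ on this element. We apply
Proposition~\ref{prop:obs} to $K_j$ with $y=O(w_j)$. By \eqref{e:Kj},
\eqref{e:ab} and $\sigma_j^2+\epsilon_j\lesssim\ell_j^{-1/2}$, it yields
\[
  \cT_{j+1,N+1}K_j=O(\ell_j^{-1/2}w_j)
  +\big(-2\lambda_n^2\Gamma_j(x)+O(\ell_j^{-1/2}w_j)\big)\bar\phi\phi .
\]
For $x\neq0$ the errors sum to
\[
  \sum_j\ell_j^{-1/2}w_j\lesssim\sum_j\ell_j^{3/2-d}e^{-|x|/\ell_{j+1}}
  \lesssim|x|^{3/2-d}.
\]

It remains to sum the main terms. By Lemma~\ref{lem:decomp}(i), both on the
torus and on $\Z^d$,
\[
  D_0=\sum_{j<J}\Gamma_j+\chi_{0J}D_J\chi_{0J}.
\]
Taking $J=N+1$ shows that $\sum_{j\leq N}\Gamma_j=D_0$ on the torus. In
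general the last term has entries $O(\sigma_J^2)$, and the sum has range
$14d\ell_J$. Let $J$ be maximal with $14d\ell_J<n/2$, or $J=0$ if there is
no such scale. Then the sum takes the same value at $x$ on the torus and on
$\Z^d$, so $D_0(x)=G(x)+O(n^{2-d})$ on the torus. Inserting these estimates
into \eqref{e:cov} and using \eqref{e:bracket} proves \eqref{e:rg-2}. This
completes the proof of Theorem~\ref{thm:rg}. \qed

\appendix

\section{The forest expansion}
\label{app:forest}

\begin{proof}[Proof of Proposition~\ref{prop:forest}]
  For an edge $xy$ let $\delta_{xy}=(\xi_x-\xi_y)(\eta_x-\eta_y)$, so that
  $(\xi,-\Delta\eta)=\sum_{xy}\delta_{xy}$. This element is a delta
  function: integrating $(\xi_y,\eta_y)$ against it replaces these
  variables by $(\xi_x,\eta_x)$. Moreover $\delta_{xy}^2=0$ and
  $\delta_{xy}-\xi_x\eta_x\xi_y\eta_y=\delta_{xy}e^{-\xi_x\eta_x}$. The
  exponential in \eqref{e:h02} therefore equals
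  \[
    e^{(1+h)(\xi,\eta)}\sum_F\beta^{|F|}\prod_{xy\in F}\delta_{xy}e^{-\xi_x\eta_x},
  \]
  where $F$ runs over sets of edges. Around a cycle the differences
  $\xi_x-\xi_y$ are linearly dependent, so only forests contribute.

  Integrating out leaves one by one collapses each tree $T$ of $F$ to a
  single pair $(\xi_T,\eta_T)$. Here isolated vertices count as trees. If
  $T$ has $|T|$ vertices, it has $|T|-1$ edges, so this pair carries the
  weight $e^{(1+h|T|)\xi_T\eta_T}$. Against this weight, $1$ integrates to
  $1+h|T|$, the product $\xi_T\eta_T$ to $1$, and $\xi_T$ and $\eta_T$ to
  $0$. Summing over forests,
  \[
    [1]_{\beta,h}=\sum_F\beta^{|F|}\prod_T(1+h|T|),\qquad
    [\xi_0\eta_x]_{\beta,h}=\sum_F\beta^{|F|}1_{0\conn x}\prod_{T\not\ni0}(1+h|T|).
  \]
  For the tree containing $0$ we have $1+h|T|=1+h\sum_x1_{0\conn x}$, which
  gives \eqref{e:ward}. Since $(\xi_T\eta_T)^2=0$, we also have
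  $[\xi_0\eta_0\xi_x\eta_x]_{\beta,0}=\sum_F\beta^{|F|}(1-1_{0\conn x})$,
  which gives \eqref{e:conn}.
\end{proof}

\section{Construction of the decomposition}
\label{app:decomp}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
  For $p\in[-\pi,\pi]^d$, let $\omega(p)=\sum_a(2-2\cos p_a)$ be the symbol
  of $-\Delta$. It is comparable to $|p|^2$. Write
  $\omega=4d\sin^2\vartheta$ and let
  \[
    f_j=\Big(\frac{\sin\ell_j\vartheta}{\ell_j\sin\vartheta}\Big)^{4d}.
  \]
  This power of the Fej\'er kernel is a polynomial in $\omega$ of degree
  $2d(\ell_j-1)$, equal to $1$ at $\omega=0$. Since
  $|\sin Lu|\leq L|\sin u|$, we have $1=f_0\geq f_1\geq\dots\geq0$. With
  constants depending only on $d$,
  \begin{equation}\label{e:fejer}
    f_j(p)\lesssim(1+\ell_j|p|)^{-4d},\qquad
    \int_{[-\pi,\pi]^d}|p|^mf_j(p)\,dp\lesssim\ell_j^{-d-m}\quad(-2\leq m\leq3).
  \end{equation}

  On $\Z^d$, define the three matrices by their symbols
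  \[
    \hat D_j=f_j/\omega,\qquad\hat\chi_j=f_{j+1},\qquad
    \hat C_j=(f_j-f_{j+1}^3)/\omega .
  \]
  These are nonnegative, $D_0=G$, and the identity in (i) holds. The case
  $m=-2$ of \eqref{e:fejer} gives $D_j(0)\lesssim\ell_j^{2-d}$. A polynomial
  of degree $R$ in $\Delta$ has range $R$. The numerator of $\hat C_j$
  vanishes at $\omega=0$, so $\hat C_j$ is a polynomial of degree at most
  $6d\ell_{j+1}$, which proves (ii). The symbol
  $\hat\chi_{ij}=f_{i+1}\cdots f_j$ has degree at most $4d\ell_j$, equals
  $1$ at $p=0$, and lies between $0$ and $f_j$. By \eqref{e:fejer},
  $|\nabla^m\chi_{ij}(x)|\lesssim\ell_j^{-d-m}$ with a constant independent
  of $L$. Summing over the support proves (iii).

  On $\Lambda_n$, use the same polynomials for $C_j$ and $\chi_j$ when
  $j<N$. This amounts to periodising the kernels, which preserves (ii) and
  (iii). Set $\hat\chi_N=1_{p=0}$, $\hat C_N=1_{p\neq0}f_N/\omega$ and
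  $D_{N+1}=0$, and define $D_j$ for $j\leq N$ by the identity in (i). For
  $C_N$ and $\chi_{i,N+1}=\chi_N$, properties (ii) and (iii) are trivial,
  as $n<\ell_{N+1}$ and $\chi_N$ is a constant kernel. For $j\leq N$ we have
  $\hat D_j=f_j/\omega$ at $p\neq0$. On $\Z^d$, the kernel $C_i$ has range
  $R_i$ and entries $O(\ell_i^{2-d})$, so
  $\hat D_j(0)=\sum_{i=j}^{N-1}\hat C_i(0)\lesssim\sum_{i<N}\ell_i^2\lesssim n^2$.
  Finally, comparing the sum over $p\in(2\pi/n)\Z^d$ with an integral,
  \[
    D_j(0)\lesssim n^{2-d}+n^{-d}\sum_{p\neq0}|p|^{-2}(1+\ell_j|p|)^{-4d}
    \lesssim\ell_j^{2-d}.
  \]
  This proves (i) and (iv) for a sufficiently large $\sigma_0$.
\end{proof}

\end{document}
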